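# Calculus on the complex of a Lie pseudoalgebra: existence, exact comparison with the annihilation algebra, and maximality

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Sole, Hekmati and Kac constructed a calculus on the cochain complex of a Lie conformal algebra and compared it with the calculus of the annihilation Lie algebra. We extend the construction to all Lie pseudoalgebras and pseudoalgebroids, with arbitrary coefficients. For finitely presented pseudoalgebras we compute the kernels and cokernels of the comparison maps. In $n$ variables these maps are bijective in degrees $k>(n+1)/2$, and this bound is sharp. We also prove that the calculus on a non-degenerate variational complex is maximal, which is new already in one variable.

## 1. Introduction

The ground field $\mathbb F$ has characteristic zero. A *calculus* of a $\mathbb Z_+$-graded Gerstenhaber algebra $\mathcal G$ on a complex $(\Omega,d)$ is a representation $\iota$ of $(\mathcal G,\wedge)$ on $\Omega$, with $\iota(\mathcal G_p)$ of degree $-p$, such that
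$$[[\iota_X,d],\iota_Y]=\iota_{[X,Y]}.\tag{1}$$
Then $L_X=[\iota_X,d]$ represents the bracket of $\mathcal G$ [DHK, §2].

### Known results

Let $R$ be a Lie conformal algebra acting by derivations on a commutative algebra $A$. De Sole and Kac [DK] constructed contractions by 1-chains on the complex $C^\bullet(R,A)$. De Sole, Hekmati and Kac [DHK] proved the following.

* The chains $C_\bullet(R,A)$ form a Gerstenhaber algebra with a calculus on $C^\bullet(R,A)$ (§§4.3–4.4). The proof of the Jacobi and Leibniz identities is written out when $R$ is the direct sum of a free and a torsion $\mathbb F[\partial]$-module.
* For finitely generated $R$, this calculus agrees with the reduced calculus of the annihilation Lie algebra, apart from a torsion term in degree 1 (§4.5).
* The variational complex in one independent variable is a special case (§5).

Bakalov, D'Andrea and Kac [BDK, §15] defined the cochain complex of a Lie pseudoalgebra over any cocommutative Hopf algebra $H$; conformal algebras are the case $H=\mathbb F[\partial]$. Extending [BKV], they identified the *basic* cohomology with the Gelfand–Fuks cohomology of the annihilation algebra. The corresponding algebroids appear in [BD, §1.4]. De Sole, Liu and Valeri [DLV] identified the variational complex of a Poisson vertex algebra with the complex of a Lie conformal algebroid.

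To my knowledge, [DHK] remains the strongest result on calculus structures for these complexes.

### New results

Definitions are in §§2 and 4.

**Theorem A (existence).** *Let $H$ be any cocommutative Hopf algebra, $R$ any Lie $H$-pseudoalgebra, $A$ an $R$-algebra and $M$ an $(R,A)$-module.*

1. *$C_\bullet(R,A)$ is a Gerstenhaber algebra, and contraction is a calculus on $C^\bullet(R,M)$.*
2. *If $R$ is a Lie pseudoalgebroid over $A$ and $M$ is a module over it, this induces a calculus of the algebroid chains on the algebroid complex.*

*In particular, the variational complex of every Poisson vertex algebra, with coefficients in any module, carries such a calculus.*

The calculus of [DHK] is part 1 with $H=\mathbb F[\partial]$ and $M=A$.

The basic chains $\tilde C_\bullet$ and basic cochains $\tilde C^\bullet$ form the calculus of the annihilation algebra. Its reduction by $H$ is related to the calculus of Theorem A by natural maps
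$$\alpha_k:C_k\to(\tilde C_k)^H,\qquad \beta^k:(\tilde C^k)_H\to C^k .$$
For $R$ with a finite free presentation $P_1\to P_0\to R\to0$, let
$$T=\operatorname{coker}\big(\operatorname{Hom}_H(P_0,H)\to \operatorname{Hom}_H(P_1,H)\big)$$
be its Auslander transpose, made a left module by the antipode.

**Theorem B (exact comparison).** *If $R$ is finitely presented over $H$, then for every $k\ge1$ there are exact sequences*
$$0\to \operatorname{Tor}^H_{2k}(\mathbb F,\Lambda^kT\otimes M)\to(\tilde C^k)_H\xrightarrow{\beta^k} C^k\to \operatorname{Tor}^H_{2k-1}(\mathbb F,\Lambda^kT\otimes M)\to0,$$
$$0\to \operatorname{Ext}_H^{2k-1}(\Lambda^kT,A)\to C_k\xrightarrow{\alpha_k}(\tilde C_k)^H\to \operatorname{Ext}_H^{2k}(\Lambda^kT,A)\to0,$$
*where $\otimes$ and $\Lambda$ are over $\mathbb F$. If $H=U(\mathfrak d)$ with $\dim\mathfrak d=n$, then $\alpha_k$ and $\beta^k$ are bijective for $k>(n+1)/2$. For every $n$ and every $1\le k\le(n+1)/2$, both can fail to be bijective.*

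For $n=1$ this recovers the comparison theorem of [DHK]. For larger $n$, that theorem fails even for simple torsion-free $R$ (Example 5.1). So Theorem A cannot simply be transported from the annihilation algebra of $R$.

Write $\int$ for the passage to coinvariants. As in [DHK, §5.3], call $A$ *non-degenerate* if $\int fg=0$ for all $g\in A$ implies $f=0$.

**Theorem C (maximality).** *Let $H=U(\mathfrak d)$ with $0<\dim\mathfrak d<\infty$, let $R\neq0$ be free of finite rank, and let $A$ be non-degenerate.*

1. *The map $\iota:C_\bullet(R,A)\to\operatorname{End}C^\bullet(R,A)$ is injective. Every homogeneous $\mathbb F$-linear operator that supercommutes with all contractions is a contraction.*
2. *Suppose that $H=\mathbb F[\partial_1,\dots,\partial_n]$ and that $A$ contains elements $x_j$ with $\partial_ix_j=\delta_{ij}$. Then it suffices that the operator supercommute with contractions by 1-chains.*

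*Consequently, any calculus $(\mathcal G,C^\bullet(R,A))$ whose contractions include $\iota(C_\bullet)$, or just $\iota(C_1)$ in case 2, factors through a unique homomorphism of Gerstenhaber algebras $\mathcal G\to C_\bullet(R,A)$.*

No locality or continuity is assumed of the operator.

## 2. Definitions

### Pseudoalgebras

Let $S$ be the antipode of $H$. Write $\Delta h=h_{(1)}\otimes h_{(2)}$, and let $\Delta^{(k)}:H\to H^{\otimes k}$ be the iterated coproduct. Modules are left modules. Tensor products and $\operatorname{Hom}_{\mathbb F}$ carry the diagonal action, and $V^H$, $V_H$ denote invariants and coinvariants.

The space $H^{\otimes k}$ has an *outer* action of $H^{\otimes k}$ by left multiplication. It has a commuting *inner* action of $H$, in which $h$ acts by $w\mapsto w\,\Delta^{(k)}(Sh)$. We regard $H^{\otimes k}$ as an $H$-module by the inner action. Then
$$H^{\otimes k}\otimes_HM=(H^{\otimes k}\otimes M)_H .$$

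We call the factors of $H^{\otimes k}$ *slots*. Each argument of a multilinear map has its own slot, and the slots in the terms of a formula are permuted to match. Substituting $\rho=\sum w_s\otimes_Hr_s\in H^{\otimes m}\otimes_HR$ for an argument means substituting $r_s$, applying $h\mapsto w_s\Delta^{(m)}(h)$ to its slot, and summing.

A *Lie pseudoalgebra* [BDK] is an $H$-module $R$ with an $H^{\otimes2}$-linear skew-symmetric map $R\otimes R\to H^{\otimes2}\otimes_HR$, written $[a*b]$, whose Jacobiator
$$J(a,b,e)=[a*[b*e]]-[[a*b]*e]-[b*[a*e]]\in H^{\otimes3}\otimes_HR$$
vanishes.

Identify $H\otimes M$ with $H^{\otimes2}\otimes_HM$ by $h\otimes v\mapsto(h\otimes1)\otimes_Hv$. An *$R$-module* is then an $H$-module $M$ with $H$-linear maps $M\to H\otimes M$, $v\mapsto a\cdot v$, depending linearly on $a\in R$, such that
$$(ha)\cdot v=(h\otimes1)(a\cdot v),\qquad [a*b]\cdot v=a\cdot(b\cdot v)-b\cdot(a\cdot v).$$

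An *$R$-algebra* is an $R$-module $A$ with an $H$-linear commutative associative product for which each $a\cdot$ is a derivation. We assume $A$ unital; the non-unital case of Theorem A(1) follows by adjoining a unit. An *$(R,A)$-module* is an $R$-module $M$ with an $H$-linear action $A\otimes M\to M$ such that $a\cdot(fv)=(a\cdot f)v+f(a\cdot v)$.

### Cochains

The spaces $\tilde C^k(R,M)$ and $C^k(R,M)$ consist of the skew-symmetric $H^{\otimes k}$-linear maps from $R^{\otimes k}$ to $H^{\otimes k}\otimes M$ and to $(H^{\otimes k}\otimes M)_H$, respectively. Both form complexes [BDK, §15], with
$$(dc)(a_1,\dots,a_{k+1})=\sum_i(-1)^{i+1}a_i\cdot c(a_{\hat\imath})+\sum_{i<j}(-1)^{i+j}c([a_i*a_j],a_{\hat\imath\hat\jmath}).\tag{2}$$
A hat marks an omitted entry.

### Chains

Put $\tilde A_k=\operatorname{Hom}_{\mathbb F}(H^{\otimes k},A)$ and $A_k=(\tilde A_k)^H$. These are right $H^{\otimes k}$-modules by $(\phi w)(w')=\phi(ww')$. Define $\tilde C_k(R,A)$ and $C_k(R,A)$ as the quotients of
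$$\tilde A_k\otimes_{H^{\otimes k}}R^{\otimes k}\qquad\text{and}\qquad A_k\otimes_{H^{\otimes k}}R^{\otimes k}$$
by skew-symmetry under simultaneous permutations of slots and arguments.

We use three operations. Let $\phi\in\tilde A_p$ and $\psi\in\tilde A_q$.

* Put $(\phi\boxtimes\psi)(w\otimes w')=\phi(w)\psi(w')$.
* For $a\in R$ define $\phi\circ_{i,a}\psi\in\tilde A_{p-1+q}$ as follows. If $a\cdot\psi(w')=\sum h_s\otimes f_s$, its value at $w\otimes w'$ is $\sum\phi(w\text{ with }h_s\text{ inserted in slot }i)f_s$.
* For $\Phi\in\tilde A_{m+l}$, $\rho=\sum w_s\otimes_Hr_s\in H^{\otimes m}\otimes_HR$ and $b\in R^{\otimes l}$, put
$$\langle\Phi;\rho,b\rangle=\sum_s\Phi_s\otimes(r_s,b),\qquad \Phi_s(h\otimes w')=\Phi(w_s\Delta^{(m)}(h)\otimes w').$$
This is independent of the representative of $\rho$, because $\Delta^{(m)}$ is multiplicative.

For $X=\phi\otimes a$ of degree $p$ and $Y=\psi\otimes b$ of degree $q$, set
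$$X\wedge Y=(\phi\boxtimes\psi)\otimes(a,b),\qquad (\iota_Xc)(e)=(-1)^{p(p-1)/2}\,\phi\big(c(a,e)\big).\tag{3}$$
Here $\phi$ is applied to the first $p$ slots, and its value multiplies the $M$-component. Set
$$\begin{aligned}[X,Y]={}&\sum_{i,j}(-1)^{i+j}\big\langle(\phi\boxtimes\psi)^{ij};[a_i*b_j],a_{\hat\imath},b_{\hat\jmath}\big\rangle\\
&+\sum_i(-1)^{p+i}(\phi\circ_{i,a_i}\psi)\otimes(a_{\hat\imath},b)\\
&+\sum_j(-1)^{j+p(q-1)}(\psi\circ_{j,b_j}\phi)\otimes(b_{\hat\jmath},a).\end{aligned}\tag{4}$$
The superscript $ij$ moves the slots of $a_i,b_j$ to the front.

These formulas are well defined on basic chains. Indeed,
$$\langle\Phi(w\otimes w');\rho,b\rangle=\langle\Phi;w\rho,w'b\rangle,$$
where the left side uses the right action on $\Phi$. Acting by $h$ on slot $i$ of $\phi$ turns $\circ_{i,a}$ into $\circ_{i,ha}$, and $\circ_{i,a}$ commutes with the right action on all other slots. Thus each term is balanced. The signs make each sum alternating.

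The three operations and $d$ are composites of $H$-linear maps, so they are $H$-equivariant. In particular, the operations preserve invariant coefficients, and contraction by an invariant $\phi$ descends to coinvariants. The same formulas therefore define operations on $C_\bullet$ and $C^\bullet$.

The inclusion $A_k\subset\tilde A_k$ and the projection to coinvariants induce $\alpha_k$ and $\beta^k$. These respect all operations, so they form a morphism of calculi in the sense of [DHK].

For $H=\mathbb F[\partial]$, write $\lambda_i$ for $-\partial$ in slot $i$. A series $\phi(x)\in A[[x_1,\dots,x_k]]$ corresponds to the functional $w\mapsto\phi(\partial_\lambda)w|_{\lambda=0}$. Invariance becomes $\sum\partial_{x_i}\phi=\partial\phi$, and (2)–(4) become the formulas of [DHK, §4].

## 3. Proof of Theorem A(1)

We lift the bracket to a free module, where it need not satisfy the Jacobi identity, and keep track of the error.

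### Step 1: ordinary calculus without the Jacobi identity

Let $\mathfrak g$ be a vector space with a skew bracket. Suppose that its elements act on $A$ by derivations and on $M$ with $\xi(fv)=\xi(f)v+f\xi(v)$. Suppose also that $[\xi,\eta]$ acts on $A$ as the commutator of $\xi$ and $\eta$.

The bracket of $\mathfrak g$, together with $[\xi,f]=\xi(f)$ and $[f,g]=0$, extends uniquely to a bracket on $A\otimes\Lambda\mathfrak g$ satisfying the Gerstenhaber skew-symmetry and Leibniz rules. For $\xi=\xi_1\wedge\dots\wedge\xi_p$ and $\eta=\eta_1\wedge\dots\wedge\eta_q$, it is Schouten's formula
$$\begin{aligned}[f\xi,g\eta]={}&\sum_{i,j}(-1)^{i+j}fg\,[\xi_i,\eta_j]\wedge\xi_{\hat\imath}\wedge\eta_{\hat\jmath}\\&+\sum_i(-1)^{p+i}f\xi_i(g)\,\xi_{\hat\imath}\wedge\eta+\sum_j(-1)^jg\eta_j(f)\,\xi\wedge\eta_{\hat\jmath}.\end{aligned}\tag{5}$$

Let $d$ be the Chevalley–Eilenberg operator on $\operatorname{Hom}(\Lambda^\bullet\mathfrak g,M)$. Its square may be nonzero. Nevertheless, $[\iota_\xi,d]$ is the usual Lie derivative for $\xi\in\mathfrak g$, and $[\iota_f,d]=-df\wedge$. Hence (1) holds for $X,Y\in A\oplus\mathfrak g$.

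Identity (1) extends to products in $Y$, because a supercommutator is a derivation. It then extends to products in $X$, because
$$L_{X\wedge X'}=\iota_XL_{X'}+(-1)^{|X'|}L_X\iota_{X'}$$
and contractions supercommute.

The Jacobiator $\operatorname{Jac}(X,Y,Z)=([\operatorname{ad}X,\operatorname{ad}Y]-\operatorname{ad}[X,Y])Z$ is graded skew-symmetric and is a derivation in $Z$. So it is a derivation in each argument. It vanishes on any three generators of which one lies in $A$. Therefore
$$\operatorname{Jac}(f\xi,g\eta,g'\zeta)=\sum_{i,j,l}\epsilon_{ijl}\,fgg'\operatorname{Jac}(\xi_i,\eta_j,\zeta_l)\wedge\xi_{\hat\imath}\wedge\eta_{\hat\jmath}\wedge\zeta_{\hat l},\tag{6}$$
where the signs $\epsilon_{ijl}$ depend only on the indices and the three degrees.

### Step 2: a free cover

Choose a surjection $\pi:P=H\otimes U\to R$ from a free module. Lift the pseudobracket on $U\otimes U$, extend it $H^{\otimes2}$-linearly, and skew-symmetrize. This gives a skew pseudobracket on $P$ that is preserved by $\pi$. Let $P$ act on $A$ and $M$ through $\pi$. Formulas (2)–(4) make sense for $P$.

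Put $\mathfrak g=H^*\otimes_HP$, with
$$[x\otimes a,y\otimes b]=\langle x\boxtimes y;[a*b]\rangle,\qquad (x\otimes a)v=(x\otimes\mathrm{id})(a\cdot v).$$
The module axioms give the hypotheses of Step 1. By the definition of substitution,
$$\operatorname{Jac}(x\otimes a,y\otimes b,z\otimes e)=\langle x\boxtimes y\boxtimes z;J(a,b,e)\rangle .$$

Call a coefficient $f\,x_1\boxtimes\dots\boxtimes x_p$, with $f\in A$ and $x_i\in H^*$, *elementary*. The map
$$f\,(x_1\otimes a_1)\wedge\dots\wedge(x_p\otimes a_p)\mapsto(f\,x_1\boxtimes\dots\boxtimes x_p)\otimes a$$
from $A\otimes\Lambda\mathfrak g$ to $\tilde C_\bullet(P,A)$ preserves products and takes (5) to (4). Pairing slots with $H^*$ embeds $\tilde C^k(P,M)$ in $\operatorname{Hom}(\Lambda^k\mathfrak g,M)$, compatibly with $d$ and with contractions.

Consequently, for chains with elementary coefficients, the product is associative and supercommutative, and the bracket is skew-symmetric and satisfies the Leibniz rule. The identities $\iota_{X\wedge Y}=\iota_X\iota_Y$ and (1) hold on $\tilde C^\bullet(P,M)$. Finally, (6) gives
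$$\operatorname{Jac}(\phi\otimes a,\psi\otimes b,\chi\otimes e)=\sum_{i,j,l}\epsilon_{ijl}\big\langle(\phi\boxtimes\psi\boxtimes\chi)^{ijl};J(a_i,b_j,e_l),a_{\hat\imath},b_{\hat\jmath},e_{\hat l}\big\rangle.\tag{7}$$

We extend these identities to all coefficients. Give $A$ the discrete topology and $\tilde A_p$ the topology of pointwise convergence. Sums of elementary coefficients are dense, since they realize every linear map $W^{\otimes p}\to A$ for finite-dimensional $W\subset H$.

The operations $\boxtimes$, $\circ_{i,a}$, $\Phi\mapsto\Phi_s$ and the right action are continuous. Indeed, for given inputs, any one value of the output is unchanged as long as a suitable finite set of values of the inputs is unchanged.

Now $\tilde C_k(P,A)$ is the skew-symmetric part of $\tilde A_k\otimes U^{\otimes k}$. For fixed $a,b,e$, each chain identity above involves only finitely many basis vectors of $U^{\otimes k}$, and their coefficients are continuous in $\phi,\psi,\chi$. In each operator identity, the value on a fixed cochain at fixed arguments is locally constant in $\phi,\psi$. By multilinearity and density, all the identities, including (7), hold for arbitrary coefficients.

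### Step 3: descent

Since $P$ is free and the characteristic is zero, $C_\bullet(P,A)\to\tilde C_\bullet(P,A)$ is injective and $\tilde C^\bullet(P,M)\to C^\bullet(P,M)$ is surjective. Hence the identities of Step 2 hold for $C_\bullet(P,A)$ and $C^\bullet(P,M)$. In particular, (7) holds in $C_\bullet(P,A)$ when $\phi,\psi,\chi$ are invariant.

The map $\pi$ induces a surjection $C_\bullet(P,A)\to C_\bullet(R,A)$ and an injection $C^\bullet(R,M)\to C^\bullet(P,M)$. Both respect (2)–(4), so all the identities pass to $R$. There $J=0$, and (7) is the Jacobi identity.

The same descent proves that the basic chains and cochains of $R$ form a calculus. ∎

## 4. Algebroids and the proof of Theorem A(2)

For $f\in A$ define an $H$-linear operator on $H^{\otimes k}\otimes M$ by
$$f^{(i)}(\cdots\otimes h\otimes\cdots\otimes v)=\cdots\otimes h_{(1)}\otimes\cdots\otimes(S(h_{(2)})f)v,$$
where $h$ is in slot $i$. Similarly put $(\phi f^{(i)})(\cdots h\cdots)=\phi(\cdots h_{(1)}\cdots)\,S(h_{(2)})f$.

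We call $R$ a *Lie pseudoalgebroid over $A$* if it is an $(R,A)$-module under the adjoint action and
$$(fa)\cdot v=f^{(1)}(a\cdot v)\tag{8}$$
for $v\in A$. A *module* over it is an $(R,A)$-module satisfying (8).

The *algebroid cochains* are those $c\in C^\bullet(R,M)$ for which
$$c(\dots,fa_i,\dots)=f^{(i)}c(\dots,a_i,\dots).$$
The *algebroid chains* are $C_\bullet(R,A)/I$, where $I$ is spanned by the elements
$$\phi f^{(i)}\otimes a-\phi\otimes(\dots,fa_i,\dots).$$
By (3), $I$ is an ideal for $\wedge$, contractions preserve algebroid cochains, and $I$ contracts them to zero. It remains to treat $d$ and the bracket.

Write $b\cdot f=\sum h_s\otimes f_s$ and $b\cdot a=\sum g_t\otimes r_t$. Then
$$b\cdot(S(h)f)=\sum_s h_sh_{(1)}\otimes S(h_{(2)})f_s,\tag{9}$$
$$[b*fa]=\sum_t(g_t\otimes1)\otimes_Hfr_t+\sum_s(h_s\otimes1)\otimes_Hf_sa.\tag{10}$$

**The differential preserves algebroid cochains.** By skew-symmetry it suffices to show that
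$$(dc)(a_1,\dots,fa_{k+1})-f^{(k+1)}(dc)(a_1,\dots,a_{k+1})=0.$$
By (8) and the condition on $c$, only the terms of (2) containing $a_i\cdot$ or $[a_i*a_{k+1}]$, with $i\le k$, contribute.

Take $b=a_i$. Let $E_i$ be obtained by applying $h\mapsto(h_s\otimes1)\Delta h$ to the last slot of $f_s^{(k)}c(a_{\hat\imath})$ and summing over $s$. By (9), the first term contributes $(-1)^{i+1}E_i$. By (10), the second contributes $(-1)^{i+k+1}(-1)^{k-1}E_i$. They cancel.

**$I$ is an ideal for the bracket.** Let $Y=\psi\otimes b$ have degree $q$, and let
$$Z=\phi f^{(1)}\otimes a-\phi\otimes(fa_1,a_{\hat1}).$$
Expand $[Y,Z]$ by (4). The terms in which $a_1$ acts on $\psi$ cancel by (8). The terms in which some $a_i$, $i\ne1$, acts on $\psi$ or is bracketed lie in $I$.

Fix $j$, and write $b_j\cdot f=\sum h_s\otimes f_s$. Displaying only the slots of $b_j$ and $a_1$, put $\Psi_s(h)=\psi(h_sh_{(1)})\phi(h_{(2)})$. By (10), the terms bracketing $b_j$ with the first argument of $Z$ equal, modulo $I$,
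$$-(-1)^{j+1}\sum_s\Psi_s\otimes(f_sa_1,b_{\hat\jmath},a_{\hat1}).$$
By (9), the terms in which $b_j$ acts on the coefficient of $Z$ equal, modulo $I$,
$$(-1)^{q+j}(-1)^{q-1}\sum_s\Psi_sf_s^{(1)}\otimes(a_1,b_{\hat\jmath},a_{\hat1}).$$
The sum of these two expressions lies in $I$. This proves part 2.

For $H=\mathbb F[\partial]$, the algebroid cochains form the complex of a Lie conformal algebroid. The main theorem of [DLV] states that the variational complex of a Poisson vertex algebra $\mathcal V$, with coefficients in a module $M$, is isomorphic to this complex for the algebroid of Kähler differentials $\Omega(\mathcal V)$ and the same $M$. This gives the last assertion of Theorem A. ∎

## 5. Proof of Theorem B

For $k=1$ the two sequences are Auslander's four-term sequences; see [AB]. For general $k$ we construct a resolution on which the symmetric group acts.

Write $P^\dagger=\operatorname{Hom}_H(P,H)$, where linearity refers to the outer action and the module structure comes from the inner action. Put $Q^i=P_i^\dagger$. These modules are free, and
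$$0\to R^\dagger\to Q^0\xrightarrow{\delta}Q^1\to T\to0$$
is exact. If $Q$ is free, then $Q\otimes Y$ is free for every $H$-module $Y$. In particular:

$(*)$ *For free $Q$, the functors $Y\mapsto(Q\otimes Y)_H$ and $Y\mapsto\operatorname{Hom}_H(Q\otimes Y,A)$ are exact.*

### Step 1: chains and cochains from the presentation

Let $D^k,\tilde D^k,D_k,\tilde D_k$ be defined like $C^k,\tilde C^k,C_k,\tilde C_k$, but without skew-symmetry. Put $B=(Q^0)^{\otimes k}$, and let $\delta_i:B\to B_i$ be the map applying $\delta$ to the $i$th factor. Then $\bigcap_i\ker\delta_i=(R^\dagger)^{\otimes k}$.

The module $R^{\otimes k}$ is the quotient of $P_0^{\otimes k}$ by the images of the $k$ modules $P_0\otimes\dots\otimes P_1\otimes\dots\otimes P_0$. Consequently,
$$D^k=\bigcap_i\ker\big(\delta_i:(B\otimes M)_H\to(B_i\otimes M)_H\big),\qquad\tilde D^k=(R^\dagger)^{\otimes k}\otimes M,\tag{11}$$
$$D_k=\operatorname{Hom}_H(B,A)\Big/\sum_i\delta_i^*\operatorname{Hom}_H(B_i,A),\qquad\tilde D_k=\operatorname{Hom}_{\mathbb F}((R^\dagger)^{\otimes k},A).\tag{12}$$

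In particular, the annihilation Lie algebra $\mathfrak a=H^*\otimes_HR$ is the linearly compact space $(R^\dagger)^*$. The complex $\tilde C^\bullet$ is its continuous cochain complex, and $\tilde C_\bullet$ is its space of completed chains, as in [DHK, §§3.2, 4.5].

### Step 2: an equivariant resolution

Let $G$ be the complex $R^\dagger\to Q^0\to Q^1$, in homological degrees $2,1,0$. By the Künneth theorem, $K=G^{\otimes k}$ is a resolution of $T^{\otimes k}$. Its top term is $K_{2k}=(R^\dagger)^{\otimes k}$.

Every lower term is free, since each of its summands has a free tensor factor. Hence, in degrees $j\le2k$, the complexes $(K\otimes M)_H$ and $\operatorname{Hom}_H(K,A)$ compute $\operatorname{Tor}^H_j(\mathbb F,T^{\otimes k}\otimes M)$ and $\operatorname{Ext}^j_H(T^{\otimes k},A)$.

Starting from $(R^\dagger)^{\otimes k}$, form $Y_i$ by replacing the $i$th factor with $Q^0$, and $Y_i'$ by replacing it with $Q^1$. Form $Y_{ij}$ by replacing factors $i$ and $j$ with $Q^0$. Then
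$$K_{2k-1}=\bigoplus_iY_i,\qquad K_{2k-2}=\bigoplus_iY_i'\oplus\bigoplus_{i<j}Y_{ij}.$$
The top differential is $y\mapsto(y,\dots,y)$. The next sends $(y_i)$ to the element with components $\delta_iy_i\in Y_i'$ and $y_j-y_i\in Y_{ij}$.

The symmetric group acts on $K$ with Koszul signs. No signs occur in degrees $0$, $2k-1$ and $2k$, where there is at most one odd factor.

### Step 3: cochains

By $(*)$, the spaces $(Y_i\otimes M)_H$ and $(Y_{ij}\otimes M)_H$ embed in $(B\otimes M)_H$. The image of the first is $\bigcap_{j\ne i}\ker\delta_j$. Likewise $(Y_i'\otimes M)_H$ embeds in $(B_i\otimes M)_H$.

A cycle of $(K\otimes M)_H$ in degree $2k-1$ is therefore a tuple whose entries all equal one element of $(B\otimes M)_H$ killed by every $\delta_j$. By (11), the space of cycles is $D^k$. Under this identification the top differential is the natural map $(\tilde D^k)_H\to D^k$. Its kernel and cokernel are the homology groups in degrees $2k$ and $2k-1$.

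### Step 4: chains

Put $W=\operatorname{Hom}_H(B,A)$ and $W_j=\delta_j^*\operatorname{Hom}_H(B_j,A)$. By $(*)$,
$$\operatorname{Hom}_H(Y_i,A)=W\Big/\sum_{j\ne i}W_j .$$
Also by $(*)$, the restrictions $\operatorname{Hom}_H(B_i,A)\to\operatorname{Hom}_H(Y_i',A)$ and $W\to\operatorname{Hom}_H(Y_{ij},A)$ are surjective.

Consider the cokernel of $\operatorname{Hom}_H(K_{2k-2},A)\to\operatorname{Hom}_H(K_{2k-1},A)$. The relations coming from $Y_i'$ turn the $i$th summand into $W/\sum_jW_j=D_k$. The relations coming from the $Y_{ij}$ identify these $k$ copies.

So this cokernel is $D_k$, and the last differential induces the natural map $D_k\to(\tilde D_k)^H$. Its kernel and cokernel are the cohomology groups in degrees $2k-1$ and $2k$.

All these identifications commute with permutations. Taking sign-isotypic components gives the two sequences of Theorem B.

### Step 5: the bound and its sharpness

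The algebra $U(\mathfrak d)$ has global dimension $n$. Hence all four end terms vanish when $2k-1>n$.

Conversely, let $H=\mathbb F[\partial_1,\dots,\partial_n]$. Take $A=M=\mathbb F$ and the abelian pseudoalgebra
$$R=\big(H^{\oplus n}/H(\partial_1,\dots,\partial_n)\big)^{\oplus r}.$$
Then $T=\mathbb F^r$ with trivial action. By the Koszul resolution, the Tor and Ext groups of index $j$ have dimension $\binom rk\binom nj$. For $r\ge k$ and $j=2k-1\le n$, this is nonzero. ∎

This example is modelled on 1-forms modulo exact forms. The degree $2k-1$ is that of the abelian Chern–Simons forms $a_1\wedge da_2\wedge\dots\wedge da_k$, which are gauge invariant only up to an exact form; see [BBH].

**Example 5.1.** Let $H=\mathbb F[\partial_1,\dots,\partial_n]$ with $n\ge3$. Let $R$ be the simple pseudoalgebra of divergence-free vector fields [BDK]. As a module it is the kernel of $H^{\oplus n}\to H$, $(h_i)\mapsto\sum h_i\partial_i$, so it is torsion-free.

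It is presented by the Koszul differential from degree 3 to degree 2. By self-duality of the Koszul complex, $T$ is an $(n-3)$rd syzygy of $\mathbb F$. For $M=\mathbb F$, the map $\beta^1$ therefore has kernel of dimension $n$ and cokernel of dimension $\binom n2$.

**Corollary 5.2.** *Let $R$ be a finitely generated Lie pseudoalgebra over $U(\mathfrak d)$, $\dim\mathfrak d=n$, with annihilation algebra $\mathfrak a$. For every $R$-module $M$ and every $m>(n+3)/2$,*
$$\mathrm H^m(R,M)\cong \mathrm H^{m+n}_{\rm cont}(\mathfrak d\ltimes\mathfrak a,\,M\otimes\Lambda^n\mathfrak d).$$

*Proof.* Since $U(\mathfrak d)$ is noetherian, Theorem B applies, with $A=\mathbb F$. It shows that $\beta$ is bijective in degrees $\ge m-1$.

Consider the double complex $\Lambda^p\mathfrak d\otimes\tilde C^k$, placed in total degree $k-p$, with the Lie algebra homology differential in the $p$ direction. The duality $\Lambda^p\mathfrak d\cong\Lambda^{n-p}\mathfrak d^*\otimes\Lambda^n\mathfrak d$ identifies its total complex with the continuous complex on the right, shifted by $n$.

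The total complex surjects onto $(\tilde C^\bullet)_H$. Filtering the kernel by $k$ gives the groups $\mathrm H_p(\mathfrak d,\tilde C^k)$ with $p\ge1$. Dimension shifting along $K$ identifies these with $\mathrm H_{p+2k}(\mathfrak d,\Lambda^kT\otimes M)$. They vanish unless $p+2k\le n$, which forces $k-p\le(n-3)/2$. So the kernel has no cohomology in degrees $m$ and $m+1$. ∎

## 6. Proof of Theorem C

Put $Q=R^\dagger\cong H\otimes V$, with $0<\dim V<\infty$. Let $Q_m\subset Q$ be the filtration induced by the Poincaré–Birkhoff–Witt filtration of $H$. Embed $\Lambda^kQ$ in $Q^{\otimes k}$ by unnormalized antisymmetrization. By (11) and (12),
$$C^k=(\Lambda^kQ\otimes A)_H,\qquad C_p=\operatorname{Hom}_H(\Lambda^pQ,A).$$
Absorbing the sign in (3) into the second identification, we have
$$\iota_Y\int q_1\wedge\dots\wedge q_k\otimes f=\sum_{|E|=p}\operatorname{sgn}(E,E^c)\int q_{E^c}\otimes Y(q_E)f,\tag{13}$$
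where $E$ runs over subsets of $\{1,\dots,k\}$.

**Lemma 6.1.** *The map $\iota$ is injective. If $k\ge1$ and $c\in C^k$ is killed by $\iota_Y$ for all $Y\in C_k$, then $c=0$.*

*Proof.* For $Y\in C_p$ and $\omega\in\Lambda^pQ$ we have $\iota_Y\int\omega\otimes f=\int Y(\omega)f$. Non-degeneracy gives the first claim.

For $k\ge1$, the module $\Lambda^kQ$ is a direct summand of a free module. For a free module the pairing in question is
$$\prod A\times\bigoplus A\to A_H,\qquad(Y,c)\mapsto\sum_\nu\int Y_\nu c_\nu.$$
This is non-degenerate, and non-degeneracy passes to direct summands. ∎

The next lemma produces all the cochains $\int\omega\otimes f$ by contracting a single cochain. This will force the operator in Theorem C to be local.

**Lemma 6.2.** *For each $\omega\in\Lambda^pQ$ there exist $\eta\in\Lambda^2Q$ and a homomorphism $y$ from $\Lambda^2Q$ to the left regular module $H$ with the following property. For every $f\in A$, the chain $Y_f\in C_2$ given by $Y_f(\zeta)=y(\zeta)f$ satisfies*
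$$\iota_{Y_f}\int\eta\wedge\omega\otimes1=\int\omega\otimes f.$$

*Proof.* The $H$-module $Q\otimes Q$ is freely generated by the vector space $V\otimes Q$, and
$$hv\otimes q=h_{(1)}\big(v\otimes S(h_{(2)})q\big).\tag{14}$$
Choose $m$ with $\omega\in\Lambda^pQ_m$, and choose nonzero $v\in V$ and $\partial\in\mathfrak d$. Take a linear functional on $V\otimes Q$ that vanishes on $V\otimes Q_{2m+2}$ and equals $(-1)^{m+1}/2$ on $v\otimes\partial^{2m+3}v$. Let $y:Q\otimes Q\to H$ be its $H$-linear extension.

By (14), $y$ vanishes on $Q_i\otimes Q_j$ when $i+j\le2m+2$. When $i+j=2m+3$, the same formula gives
$$y(\partial^iv\otimes\partial^jv)=(-1)^{i+m+1}/2 .$$

Put $\eta=\partial^{m+1}v\wedge\partial^{m+2}v$. Then $y(\eta)=1$, and $y$ vanishes on $Q_m\wedge Q_{m+2}$. So only the term contracting both factors of $\eta$ survives in (13). ∎

**Proof of part 1.** Let $\Theta$ be a homogeneous operator that supercommutes with all contractions by chains of positive degree.

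Suppose first that $\Theta$ has degree $j>0$. For $c\in C^k$ and $Y\in C_{k+j}$ we have $\iota_Y\Theta c=\pm\Theta\iota_Yc=0$. Hence $\Theta=0$ by Lemma 6.1.

Now suppose that $\Theta$ has degree $-p\le0$. Fix $\omega\in\Lambda^pQ$, take $\eta$ and $y$ from Lemma 6.2, and write
$$\Theta\int\eta\wedge\omega\otimes1=\sum_t\int\zeta_t\otimes g_t\in C^2.$$
For every $f\in A$, commuting $\Theta$ with $\iota_{Y_f}$ and integrating by parts gives
$$\Theta\int\omega\otimes f=\sum_t\int(y(\zeta_t)f)\,g_t=\int f\sum_tS(y(\zeta_t))g_t .$$
Thus there is $X(\omega)\in A$ such that $\Theta\int\omega\otimes f=\int X(\omega)f$ for all $f$. By non-degeneracy $X(\omega)$ is unique, and so it is linear in $\omega$.

For $\partial\in\mathfrak d$, the relation $\int\partial\omega\otimes f=-\int\omega\otimes\partial f$ gives $X(\partial\omega)=\partial X(\omega)$. Hence $X\in C_p$, and $\Theta-\iota_X$ vanishes on $C^p$. It vanishes on $C^j$ for $j<p$ for degree reasons.

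For $k\ge1$, $c\in C^{p+k}$ and $Y\in C_k$, we have
$$\iota_Y(\Theta-\iota_X)c=\pm(\Theta-\iota_X)\iota_Yc=0.$$
Lemma 6.1 now gives $\Theta=\iota_X$.

**Proof of part 2.** For multi-indices $\mu,\gamma$, Taylor's formula gives
$$\sum_{\nu\le\gamma}\binom\gamma\nu(-x)^{\gamma-\nu}\,\partial^\mu(x^\nu)=\gamma!\,\delta_{\mu\gamma}.$$
Hence every linear map $Q_m\to A$ is an $A$-linear combination of restrictions of $H$-linear maps $Q\to A$.

Let $p\ge1$. It follows that every linear map $V\otimes Q_m^{\otimes(p-1)}\to A$ is the restriction of a sum of products $X_1\boxtimes\dots\boxtimes X_p$ with $X_i\in C_1$. Here the coefficients from $A$ are absorbed into $X_1$, whose values on $V$ are arbitrary.

As $m$ grows, the $H$-submodules generated by $V\otimes Q_m^{\otimes(p-1)}$ exhaust $Q^{\otimes p}$. Every $Y\in C_p$ extends $H$-linearly to $Q^{\otimes p}$. So, on any finite set of cochains, $\iota_Y$ agrees with a sum of products of $p$ contractions by 1-chains.

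Apply this to the set $\{c,\Theta c\}$. If $\Theta$ supercommutes with $\iota(C_1)$, we obtain $[\Theta,\iota_Y]c=0$ for every $c$. The proof of part 1 then applies.

**The universal property.** The contractions of $\mathcal G$ supercommute with each other. By parts 1 and 2, each homogeneous one equals $\iota_X$ for a unique $X\in C_\bullet$. The resulting map $\mathcal G\to C_\bullet$ preserves products because $\iota$ is injective, and it preserves brackets by (1). ∎

**Variational complexes.** Take $H=\mathbb F[\partial_1,\dots,\partial_n]$, and let $A$ be the algebra of differential polynomials in $u_1,\dots,u_\ell$, with or without the coordinates $x_j$. Let the abelian pseudoalgebra $R=\bigoplus Hu_i$ act by
$$u_i\cdot f=\sum_\mu(-\partial)^\mu\otimes\frac{\partial f}{\partial u_i^{(\mu)}} .$$
Then $C^\bullet$ is the variational complex and $C_\bullet$ is the algebra of evolutionary polyvector fields.

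This $A$ is non-degenerate. Indeed, for large $|\mu|$ the coefficient of $u_1^{(2\mu)}$ in $\frac{\delta}{\delta u_1}\big(f\,(u_1^{(\mu)})^2\big)$ is $\pm2f$, whereas $\delta/\delta u_1$ kills total derivatives. So Theorem C applies. Part 1 also applies to every non-degenerate algebra of differential functions in [DHK, §5.3].

**The hypothesis in part 2 cannot be omitted.** Let $n=\ell=1$ and $A=\mathbb F[u,u',\dots]$, so that $C^1=A$. Define $\Theta f=f(0)\int1$ on $C^1$, and let $\Theta$ vanish in all other degrees.

The contraction of a 2-cochain by $g\in A=C_1$ has the form $\sum s_j\partial^jg$, where $\sum s_j\partial^j$ is skew-adjoint. Evaluation at $0$ kills $\partial A$. Skew-adjointness therefore forces $s_0(0)=0$, and $\Theta$ kills every such contraction. So $\Theta$ anticommutes with $\iota(C_1)$.

If $\Theta=\iota_g$, then $\int guf=0$ for all $f$, and hence $g=0$. But $\Theta\ne0$, since $\int1\ne0$. Thus $\Theta$ is not a contraction.
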